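\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Quasi-homogeneous sums and congruences]
{Wright's bounds for quasi-homogeneous sums and congruences:
a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wright's sharp estimates for
exponential sums and polynomial congruences attached to a quasi-homogeneous
polynomial in two variables. We count solutions first and then pass to the
sums by averaging. All cancellation comes from the orthogonality of
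characters. We also show by example that the original statement for sums
needs two corrections.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero polynomial $f\in\Z[X,Y]$ is quasi-homogeneous if there are weights
$\kappa_1,\kappa_2>0$ with $\kappa_1j+\kappa_2k=1$ for each monomial $x^jy^k$
occurring in $f$. This note concerns the size of
\[
\cS(f;p^s)=p^{-2s}\sum_{x,y \bmod p^s}e^{2\pi i f(x,y)/p^s}
\quad\text{and}\quad
\cN(f;p^s)=p^{-2s}\,\#\{f\equiv0 \bmod p^s\}
\]
as both the prime $p$ and the exponent $s$ vary. Sharp estimates were found by
Wright \cite{W}, and our purpose is to prove them more simply.

The exponents in these estimates are read off from the factorisation
\begin{equation}\label{f}
f(x,y)=a\,x^\alpha y^\beta\prod_{j=1}^M(y^t-\zeta_jx^r)^{n_j},
\end{equation}
where $r,t$ are coprime positive integers and the \emph{roots} $\zeta_j$ are
distinct and nonzero; see Section \ref{prelim}. For a monomial we take $M=0$
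and $r=t=1$. Put
\[
n=\sum_j n_j,\qquad N=t\alpha+r\beta+rtn,\qquad d=\frac N{r+t}.
\]
For a field $L$ containing $K=\Q$, let $m_L$ be the largest of $\alpha$,
$\beta$ and those $n_j$ with $\zeta_j\in L$. The \emph{height} of $f$ is
$h=\max(m_K,d)$.

We set $\nu=1$ if $m_K=d$ and $\nu=0$ otherwise, with one exception. Let $E_k$
be the class of constant multiples of $k$th powers of binary quadratic forms
irreducible over $K$. For $f\in E_k$ we set $\nu=1$ if the two roots lie in
$\Q_p$ and $\nu=0$ otherwise. In all cases $i=\nu$ if $h\ge2$, and $i=0$ if
$h<2$.

\begin{theorem}\label{main-Z}
Let $f\in\Z[X,Y]$ be quasi-homogeneous. There are $c,C>0$, depending only on
the degree of $f$, such that for all but finitely many $p$ and all $s\ge1$,
\[
|\cS(f;p^s)|\le Cs^ip^{-s/h},\qquad
c\,s^\nu p^{-s/h}p^{-2}\le\cN(f;p^s)\le Cs^\nu p^{-s/h}.
\]
For infinitely many $s$ we have $\cN(f;p^s)\ge c\,s^\nu p^{-s/h}$ and, if $f$
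has no linear term, $|\cS(f;p^s)|\ge c\,s^ip^{-s/h}$.
\end{theorem}

Bounds of this kind were conjectured by Igusa \cite{I}. For polynomials which
are nondegenerate with respect to their Newton diagram they are due to Denef
and Sperber \cite{DS} and Cluckers \cite{C1}, \cite{C2}. Lichtin \cite{L}
treated binary forms by a method different from Wright's. For arbitrary
polynomials, upper bounds in terms of the log canonical threshold were proved
by Chambille and Nguyen \cite{CN} when the threshold is at most $1/2$, and by
Cluckers, Musta\c t\u a and Nguyen \cite{CMN} in general; see also Veys
\cite{V}. Those proofs use resolution of singularities or motivic integration,
and in two variables the bounds carry a factor $s$ and a constant depending on
$f$. Fraser and Wright \cite{FW} gave an elementary proof of the related local
sum conjecture in two variables. Recently Nguyen and Yasuda \cite{NY} studied
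quasi-homogeneous isolated singularities in any dimension by means of weighted
blow-ups.

We work in the generality of the main theorem of \cite{W}. Let $\fo$ be a
Dedekind domain with finite residue fields and field of fractions $K$. For a
nonzero prime ideal $\fp$, let $q=\#(\fo/\fp)$ and let $K_\fp$ be the
completion of $K$. The definitions above apply to $f\in\fo[X,Y]$, with $K_\fp$
in place of $\Q_p$. An additive character $\chi$ of $\fo/\fp^s$ is
\emph{primitive} if it is nontrivial on $\fp^{s-1}/\fp^s$. We write
\[
\cS_\chi=q^{-2s}\sum_{z\in(\fo/\fp^s)^2}\chi(f(z)),\qquad
\cN_s=q^{-2s}\,\#\{z\in(\fo/\fp^s)^2:f(z)=0\}.
\]
Call $s\ge1$ \emph{admissible} if $s/N$ and $s/h$ are integers. The admissible
$s$ form an infinite progression depending only on $f$.

\begin{theorem}\label{main}
Let $f\in\fo[X,Y]$ be quasi-homogeneous of degree $D$, and let the
characteristic of $\fo$ be zero or greater than $D$. There are a finite set
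$\cP(f)$ of prime ideals and constants $c,C>0$, depending only on $D$, such
that the following hold for every nonzero prime $\fp\notin\cP(f)$.

{\rm(a)} The congruences satisfy
\begin{align}
c\,s^\nu q^{-s/h}q^{-2}\le\cN_s&\le Cs^\nu q^{-\lceil s/h\rceil}
 &&\text{for all } s\ge1,\label{N-all}\\
\cN_s&\ge c\,s^\nu q^{-s/h}&&\text{for admissible } s.\label{N-adm}
\end{align}

{\rm(b)} Suppose that $N\ne0$ in $\fo$. For every $s\ge1$ and every primitive
character $\chi$ of $\fo/\fp^s$,
\begin{equation}\label{S-upper}
|\cS_\chi|\le Cs^iq^{-s/h}.
\end{equation}
If $s$ is admissible and $f$ has no linear term, then also
\begin{equation}\label{S-lower}
|\cS_\chi|\ge c\,s^iq^{-s/h}.
\end{equation}
If $f$ has a linear term, then $\cS_\chi=0$.
\end{theorem}

Theorem \ref{main-Z} is the case $\fo=\Z$. Theorem \ref{main} is
\cite[Theorem 1.3]{W}, including its assertions about the classes $E_k$, with a
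slightly stronger upper bound in \eqref{N-all} and two corrections to part (b).
First, \cite{W} excludes only $f=ax+by$ from \eqref{S-lower}, but the sums also
vanish for $f=y-x^2$, for instance. Second, \cite{W} does not assume that
$N\ne0$ in $\fo$, although the proof there uses this. The assumption is
automatic in characteristic zero and in characteristic greater than $D^2$.
Without it both \eqref{S-upper} and \eqref{S-lower} can fail, as we show in
Section \ref{appendix}.

The proof has three steps. A single formula for the valuation of $f$ gives
part (a). Averaging over the dilations of $f$ then shows that
$\cS_\chi=\cN_s+O(q^{-1/2}\cN_{s-1})$. Because of the ceiling in
\eqref{N-all}, this gives both estimates of part (b) when $h\ge2$. When $h<2$,
averaging over translations reduces $\cS_\chi$ to one sum over the residue
field. The argument of \cite{W} relies on a nonarchimedean form of the
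Phong--Stein--Sturm sublevel set theorem, on Weil's bound, and on the theorems
of Denef--Sperber and Cluckers. We need none of these, and monomials and the
classes $E_k$ require no separate estimates.

Several ingredients are borrowed. The splitting by the valuations of $x$ and
$y$ comes from \cite{DS}, and its refinement near the roots from \cite{W}. The
one-variable averages in Lemma \ref{average} are Wright's properties
(C1)--(C3); we apply them once to the whole sum rather than piece by piece.
Splitting a sum by the valuation of $f$, to gain a factor $q^{-1/2}$, is the
approach of \cite{CN}. Lemma \ref{box} is a weighted version of the stationary
phase argument which Igusa \cite{I} used for forms with an isolated
singularity. The second moment method in Lemmas \ref{gauss} and \ref{finite}
is Mordell's \cite{M}.

\section{Notation and preliminaries}\label{prelim}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C$ depending only
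on $D$.

\subsection{The factorisation}
If $f$ has at least two monomials, then $\kappa_1/\kappa_2=t/r$ with $r,t$
coprime, and the exponents of $f$ differ by integer multiples of $(r,-t)$.
Hence
\[
f=x^{\alpha+rn}y^\beta\,Q(y^t/x^r)
\]
for some $Q\in\fo[W]$ of degree $n$ with $Q(0)\ne0$. Factoring
$Q=a\prod(W-\zeta_j)^{n_j}$ gives \eqref{f}. For a monomial, $Q=a$ and we
choose equal weights. In all cases
\[
\kappa_1=t/N,\qquad\kappa_2=r/N,\qquad\kappa_1+\kappa_2=1/d,\qquad
f(u^tx,u^ry)=u^Nf(x,y).
\]
The two \emph{extreme} monomials $x^\alpha y^{\beta+tn}$ and
$x^{\alpha+rn}y^\beta$ have coefficients $a$ and $Q(0)$. We have $r,t,n\le D$
and $1/2\le d\le h\le N\le D^2$. Since $n\le D$, the roots are separable
over $K$.

\subsection{The height and the exponent $\nu$}
Put $m=m_{K_\fp}$. The following lemma absorbs the classes $E_k$. The
inequality in its proof also appears in \cite{W}, where the real case is
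credited to Ikromov and M\"uller.

\begin{lemma}\label{height}
We have $h=\max(m,d)$, and $\nu=1$ if and only if $m=d$.
\end{lemma}

\begin{proof}
A root $\zeta_j\notin K$ has a distinct conjugate of the same multiplicity, so
\[
N\ge rtn\ge2rt\,n_j\ge(r+t)n_j .
\]
Thus $n_j\le d$. Equality forces $\alpha=\beta=0$, $n=2n_j$ and $r=t=1$, that
is, $f\in E_{n_j}$. So if $f$ lies in no $E_k$, passing from $K$ to $K_\fp$
introduces only multiplicities smaller than $d$, and the lemma follows. If
$f\in E_k$, then $h=d=k$, and $m$ is $k$ or $0$ according as the roots lie in
$K_\fp$ or not.
\end{proof}

\subsection{The exceptional primes}
Let $\cP(f)$ contain the primes at which one of the nonzero elements
\[
D!,\qquad a,\qquad Q(0),\qquad\prod_{j\ne k}(\zeta_j-\zeta_k)
\]
of $K$ is not a unit. For part (b) we add the primes containing $N$ and those
with $q\le q_0$, where the integer $q_0=q_0(D)$ is chosen in Section
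\ref{large}. There are finitely many of the latter, since each contains a
difference of two among any $q_0+1$ fixed distinct elements of $\fo$.

\subsection{The completion}
Fix $\fp\notin\cP(f)$. Let $\cO$ be the valuation ring of $K_\fp$, with prime
element $\pi$ and residue field $\F_q$. Let $v$ be the valuation with
$v(\pi)=1$, extended to an algebraic closure of $K_\fp$. A bar denotes
reduction to the residue field.

By the choice of $\cP(f)$, the roots and their differences are units. So for
$w\in\cO$ at most one $j$ has $v(w-\zeta_j)>0$. This $\zeta_j$ lies in $K_\fp$,
since otherwise a conjugate over $K_\fp$ would be a second such root.

We regard $\chi$ as a character of $\cO$ which is trivial on $\pi^s\cO$ but not
on $\pi^{s-1}\cO$. Then $\psi(\bar u)=\chi(\pi^{s-1}u)$ is a nontrivial
character of $\F_q$. If $\mu$ is the Haar probability measure on $\cO^2$, then
\[
\cS_\chi=\int_{\cO^2}\chi(f)\,d\mu,\qquad\cN_s=\mu\{v(f)\ge s\}.
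\]
We also put $\cN_0=1$.

\section{Gauss sums}

We need the classical bound for Gauss sums in one and two variables.

\begin{lemma}\label{gauss}
Let $P=(P_1,\dots,P_k)$ be monic monomials in $k$ variables whose exponent
vectors have determinant $\Delta\ne0$. For every $b\in(\F_q^\times)^k$,
\[
\Bigl|\sum_{u\in(\F_q^\times)^k}\psi(b\cdot P(u))\Bigr|\le|\Delta|^kq^{k/2}.
\]
\end{lemma}

\begin{proof}
The map $P$ is an endomorphism of $(\F_q^\times)^k$. By Cramer's rule, elements
of its kernel satisfy $u_j^\Delta=1$ for all $j$, so the kernel has order at
most $|\Delta|^k$. Let $H$ be the image and put
$G(b)=\sum_{w\in H}\psi(b\cdot w)$. Our sum is $|\ker P|\,G(b)$. Since $G$ is
constant on the coset $bH$, orthogonality gives
\[
|H|\,|G(b)|^2\le\sum_{b'\in\F_q^k}|G(b')|^2=q^k|H|.\qedhere
\]
\end{proof}

\section{The main estimates in Theorem \ref{main}}

\subsection{The decomposition into cells}
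We partition $\cO^2$, up to a null set, into \emph{cells}. Each cell carries an
integer $A\ge0$, a number $\ell\in\frac1{rt}\Z\cap[0,A]$ and a multiplicity
$e\le m$. It has measure at most $q^{-A}$, and on it
\begin{equation}\label{val}
v(f)=d(A-\ell)+e\ell .
\end{equation}
Start from the sets $U=\{v(x)=k_1,\ v(y)=k_2\}$, which have measure
$(1-q^{-1})^2q^{-k_1-k_2}$.

\smallskip
\emph{Type $x$.} If $rk_1>tk_2$, then $U$ is a cell, with $A=k_1+k_2$,
$\ell=k_1-tk_2/r$ and $e=\alpha$. Here $A-\ell=(r+t)k_2/r$, and \eqref{f} gives
\[
v(f)=\alpha k_1+(\beta+tn)k_2=Nk_2/r+\alpha\ell,
\]
which is \eqref{val}.

\smallskip
\emph{Type $y$.} If $rk_1<tk_2$, then in the same way $U$ is a cell, with
$A=k_1+k_2$, $\ell=k_2-rk_1/t$ and $e=\beta$.

\smallskip
\emph{Types $\zeta_j$ and $0$.} Otherwise $(k_1,k_2)=(kt,kr)$ for an integer
$k\ge0$. Then $w=y^t/x^r$ is a unit on $U$, and
\[
v(f)=kN+\sum_jn_j\,v(w-\zeta_j).
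\]
Moreover $w$ is uniformly distributed in $\cO^\times$, because
$(x,y)\mapsto y^t/x^r$ is a homomorphism from $(\cO^\times)^2$ onto
$\cO^\times$ when $\gcd(r,t)=1$. For $\zeta_j\in K_\fp$ and an integer
$\ell\ge1$, the condition $v(w-\zeta_j)=\ell$ therefore cuts out a proportion
$q^{-\ell}$ of $U$. This is a cell of type $\zeta_j$, with $A=k(r+t)+\ell$ and
$e=n_j$. The part of $U$ where all $w-\zeta_j$ are units is a cell of type $0$,
with $A=k(r+t)$ and $\ell=e=0$.

\smallskip
There are at most $M+3$ types, and a cell is determined by its type, $A$ and
$\ell$. In each type other than $0$, all integers $k\ge0$ and $\ell\ge1$ give a
cell with $A=k(r+t)+\ell$, and its measure is
$(1-q^{-1})^2q^{-A}\ge q^{-A}/4$.

\subsection{The upper bound for congruences}
By \eqref{val}, a cell on which $v(f)\ge s$ satisfies
\begin{equation}\label{slack}
(h-d)(A-\ell)+(h-m)\ell\le hA-s .
\end{equation}
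Both terms on the left are nonnegative by Lemma \ref{height}. Hence
$A=\lceil s/h\rceil+j$ for an integer $j\ge0$, and the right side is less than
$h(j+1)$.

If $m\ne d$, then one of $h-d$ and $h-m$ is at least $1/(r+t)$, so
\eqref{slack} leaves $O(j+1)$ values of $\ell$. If $m=d$, the condition
$0\le\ell\le A$ leaves $O(s+j)$ values. In both cases
\[
\cN_s\lesssim s^\nu\sum_{j\ge0}(j+1)\,q^{-\lceil s/h\rceil-j}
\lesssim s^\nu q^{-\lceil s/h\rceil}.
\]

\subsection{The lower bounds for congruences}
Suppose that $m<d$, so that $h=d$ and $\nu=0$. If $v(x)\ge\kappa_1s$ and
$v(y)\ge\kappa_2s$, then every monomial of $f$ has valuation at least $s$. Thus
\[
\cN_s\ge q^{-\lceil\kappa_1s\rceil-\lceil\kappa_2s\rceil}.
\]
This is at least $q^{-s/h-2}$, and it equals $q^{-s/h}$ when $N$ divides $s$.

Suppose that $m\ge d$, so that $h=m$. Choose a type with $e=m$, put
$A=\lceil s/h\rceil$, and consider the cells of this type with
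$\ell=A-k(r+t)$, where $0\le k<A/(r+t)$. On the cell with $k=0$ we have
$v(f)=hA\ge s$. If $m=d$, the same is true on all of these cells, and there are
at least $A/(r+t)\ge s/N$ of them. Hence
\[
\cN_s\gtrsim s^\nu q^{-\lceil s/h\rceil}.
\]
This completes the proof of part (a). From now on $N$ is a unit in $\cO$.

\subsection{Character sums when $h\ge2$}\label{large}
These are controlled by the congruences.

\begin{lemma}\label{average}
For all $s\ge1$ we have $|\cS_\chi-\cN_s|\le2Nq^{-1/2}\cN_{s-1}$.
\end{lemma}

\begin{proof}
For $u\in\cO^\times$, the dilation $(x,y)\mapsto(u^tx,u^ry)$ preserves $\mu$
and multiplies $f$ by $u^N$. Hence $\cS_\chi=\int\Phi(f)\,d\mu$, where
$\Phi(w)$ is the mean of $\chi(u^Nw)$ over $u\in\cO^\times$.

If $v(w)\ge s$, then $\Phi(w)=1$. If $v(w)=s-1$, Lemma \ref{gauss} gives
$|\Phi(w)|\le Nq^{1/2}/(q-1)\le2Nq^{-1/2}$. If $v(w)=s-1-k$ with $k\ge1$, then
for $\eta\in\pi^k\cO$,
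\[
(u+\eta)^Nw\equiv u^Nw+Nu^{N-1}w\,\eta\pmod{\pi^s}.
\]
The last term runs uniformly over $\pi^{s-1}\cO$, so averaging over $\eta$
gives $\Phi(w)=0$.
\end{proof}

Let $h\ge2$, so that $i=\nu$. The lemma and \eqref{N-all} give
\[
\cS_\chi=\cN_s+O\bigl(s^\nu q^{-1/2-\lceil(s-1)/h\rceil}\bigr).
\]
Since $1/2+(s-1)/h\ge s/h$, this proves \eqref{S-upper}. If $s$ is admissible,
then $\lceil(s-1)/h\rceil=s/h$, so by \eqref{N-adm} the error term is
$O(q^{-1/2}\cN_s)$. We choose $q_0$ so that it is at most $\cN_s/2$ for
$q>q_0$, and \eqref{S-lower} follows.

\section{The case $h<2$ for character sums}

If $f$ has a linear term, then up to exchanging the variables $f=by+b'x^k$.
Here $b$ is an extreme coefficient and hence a unit, so integration in $y$
gives $\cS_\chi=0$.

Assume from now on that $h<2$ and that $f$ has no linear term. Then $f$ contains
either a monomial divisible by $xy$, or pure powers of both variables with
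exponents at least $2$. Either way $\kappa_1+\kappa_2\le1$. By the proof of
Lemma \ref{height}, $\alpha$, $\beta$ and all $n_j$ are at most $h$, hence at
most $1$. So the factors in \eqref{f} are simple, and
\[
1\le d=h<2,\qquad i=0.
\]

Put $\sigma=s-1$ and
$B=\{(x,y)\in\cO^2:v(x)\ge\kappa_1\sigma,\ v(y)\ge\kappa_2\sigma\}$.

\begin{lemma}\label{box}
We have $\cS_\chi=\int_B\chi(f)\,d\mu$.
\end{lemma}

\begin{proof}
First, $\bar f$ has no critical point over $\overline{\F}_q$ other than the
origin. Indeed, Euler's identity $txf_x+ryf_y=Nf$ shows that a critical point
is a zero of $\bar f$. At a zero other than the origin, exactly one factor of
the reduction of \eqref{f} vanishes, and that factor has nonzero gradient.

The complement of $B$ is the set where
$\rho=\min(v(x)/\kappa_1,v(y)/\kappa_2)$ is less than $\sigma$. Fix such a
value of $\rho$. Its level set is a union of cosets of the group
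$\{v(x)>\kappa_1\rho,\ v(y)>\kappa_2\rho\}$. We show that the integral over
each such coset $R$ vanishes.

Choose $\lambda$ algebraic over $K_\fp$ with $v(\lambda)=\rho/N$. For
$(x,y)\in R$, the point $(\lambda^{-t}x,\lambda^{-r}y)$ is integral, and its
reduction is nonzero and depends only on $R$. One partial derivative of
$\bar f$, say $\bar f_y$, is nonzero there. Since
$f_y(x,y)=\lambda^{N-r}f_y(\lambda^{-t}x,\lambda^{-r}y)$, we have
$v(f_y)=\gamma$ throughout $R$, where $\gamma=(1-\kappa_2)\rho$. In particular
$\gamma$ is an integer.

Let $\eta\in\pi^{\sigma-\gamma}\cO$. Then
$v(\eta)\ge\kappa_2\rho+(\sigma-\rho)$, so translation by $(0,\eta)$ preserves
$R$. In the expansion of $f(x,y+\eta)$, the terms of degree $k$ in $\eta$ have
valuation at least $\rho+k(\sigma-\rho)$, which exceeds $\sigma$ for $k\ge2$.
Therefore
\[
f(x,y+\eta)\equiv f(x,y)+\eta f_y(x,y)\pmod{\pi^s}
\]
on $R$. The last term runs uniformly over $\pi^{s-1}\cO$, so averaging over
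$\eta$ gives $\int_R\chi(f)\,d\mu=0$.
\end{proof}

For $g\in\F_q[X,Y]$ put $T(g)=q^{-2}\sum_{z\in\F_q^2}\psi(g(z))$.

\begin{lemma}\label{finite}
We have $|T(\bar f)|\lesssim q^{-1}$.
\end{lemma}

\begin{proof}
If $n=0$, then $f=axy$ and $T(\bar f)=q^{-1}$. If $n=1$, then $\bar f$ has two
monomials, with independent exponent vectors. Lemma \ref{gauss} applies, and
the points with $xy=0$ contribute at most $2q^{-1}$.

Let $n\ge2$. Since $2rt\le N<2(r+t)$, one of $r,t$ is $1$, and by symmetry we
take $t=1$. If $\beta+n=2$, the substitution
$y\mapsto y+\frac12(\bar\zeta_1+\bar\zeta_2)x^r$ turns $\bar f$ into
$\bar ax^\alpha(y^2-\delta x^{2r})$ with $\delta\ne0$, and Lemma \ref{gauss}
applies again. Otherwise $3r\le N<2r+2$, so $r=1$ and $\bar f$ is a cubic form
with three distinct zeros in $\mathbb P^1(\overline{\F}_q)$.

A matrix in $GL_2(\F_q)$ fixing this form permutes its zeros. If it fixes all
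three, it is a scalar $\omega$ with $\omega^3=1$. So the orbit of $\bar f$
contains at least $|GL_2(\F_q)|/18\gtrsim q^4$ forms, and $T$ is constant on
it. The four cubic monomials agree at $z$ and $z'$ only if $z'=\omega z$ with
$\omega^3=1$. Summing over all $q^4$ cubic forms $g$, orthogonality gives
\[
q^4|T(\bar f)|^2\lesssim\sum_g|T(g)|^2\le3q^2.\qedhere
\]
\end{proof}

We now rescale $B$. For $j=1,2$ let $k_j=\lceil\kappa_j\sigma\rceil$ and
$\theta_j=k_j-\kappa_j\sigma$, and put
$g(x,y)=\pi^{-\sigma}f(\pi^{k_1}x,\pi^{k_2}y)$. In passing from $f$ to $g$, a
monomial $x^jy^k$ is multiplied by $\pi^{j\theta_1+k\theta_2}$, and the
exponent $j\theta_1+k\theta_2$ is a nonnegative integer. Lemma \ref{box}
becomes
\begin{equation}\label{exact}
\cS_\chi=q^{-k_1-k_2}\,T(\bar g)=q^{-(s-1)/d}\,q^{-\theta_1-\theta_2}\,T(\bar g).
\end{equation}

If $N$ divides $s$, then $\theta_j=\kappa_j$, because $0<\kappa_j<1$. Hence
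$\bar g=0$ and $\cS_\chi=q^{-s/d}$, which proves \eqref{S-lower}.

For \eqref{S-upper} we must show that
$q^{-\theta_1-\theta_2}|T(\bar g)|\lesssim q^{-1/d}$. There are three
possibilities.

\begin{enumerate}
\item Suppose that $\theta_1=\theta_2=0$. Then $\bar g=\bar f$, and Lemma
\ref{finite} suffices since $d\ge1$.

\item Suppose that $j\theta_1+k\theta_2\ge1$ for every monomial $x^jy^k$ of $f$.
The point $(d,d)$ is on the line $\kappa_1j+\kappa_2k=1$, and it lies between
the extreme exponents because $\alpha,\beta\le d$. By convexity
$\theta_1+\theta_2\ge1/d$, and $|T(\bar g)|\le1$ suffices.

\item Otherwise, up to symmetry, $\theta_1=0<\theta_2$ and $\bar g$ is a nonzero
multiple of $x^{1/\kappa_1}$, where $1/\kappa_1\ge2$. By Lemma \ref{gauss},
$|T(\bar g)|\lesssim q^{-1/2}\le q^{-\kappa_1}$. Some monomial $x^jy^k$ of $f$
has $k>0$, and for it $k\theta_2\ge1\ge k\kappa_2$. So
$q^{-\theta_2}\le q^{-\kappa_2}$, and we multiply the two bounds.
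\end{enumerate}

This completes the proof of Theorem \ref{main}.

\section{Appendix: the hypothesis on $N$}\label{appendix}

Let $\fo$ be the polynomial ring in one variable over $\F_5$, and let
$f=xy(y-x^2)$. The degree is $4$, which is less than the characteristic, but
$N=5$. Here $h=5/3$ and $i=0$. We show that \eqref{S-upper} and
\eqref{S-lower} both fail.

The substitution $y\mapsto y+3x^2$ turns $f$ into $xy^2+x^5$. The map
$x\mapsto\chi(x^5)$ is an additive character of $\fo/\fp^s$. As $\chi$ is
primitive, it equals $x\mapsto\chi(bx)$ for some $b$. Summing in $x$ gives
\[
\cS_\chi=q^{-s}\,\#\{y\bmod\fp^s:\ y^2+b\equiv0\}.
\]
Identify $\fo/\fp^s$ with $\F_q[\pi]/(\pi^s)$, write its elements as
$w=\sum w_j\pi^j$, and fix a nontrivial additive character $\psi$ of $\F_q$.

If $10$ divides $s$ and $\chi(w)=\psi(w_{s-1})$, then $b=0$ and
$\cS_\chi=q^{-s/2}$. This is not $O(q^{-3s/5})$ as $s\to\infty$, so
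\eqref{S-upper} fails at every prime.

Now let $s\ge7$. If $\chi(x^5)$ is trivial on $\fp^{j+1}$ but not on $\fp^j$,
then $v(b)=s-1-j$. When $5\nmid s-1$, choose $j\in\{0,1\}$ with $s-1-j$ odd and
take $\chi(w)=\psi(w_{s-1}+w_{5j})$. Then $v(b)$ is odd and less than $s$, so
$\cS_\chi=0$. When $s=5j+1$, every primitive $\chi$ has $v(b)=4j$, so
\[
0\le\cS_\chi\le2q^{-(s-2j)}=2q^{-2/5}q^{-3s/5}.
\]
Thus for any $c>0$ and all large $q$, the bound \eqref{S-lower} fails for these
characters at every $s\ge7$.

\begin{thebibliography}{99}

\bibitem{CN} S. Chambille and K. H. Nguyen, \emph{Proof of Cluckers--Veys's
conjecture on exponential sums for polynomials with log-canonical threshold at
most a half}, arXiv:1709.02682.

\bibitem{C1} R. Cluckers, \emph{Igusa and Denef--Sperber conjectures on
nondegenerate $p$-adic exponential sums}, Duke Math. J. \textbf{141} (2008),
205--216.

\bibitem{C2} R. Cluckers, \emph{Exponential sums: questions by Denef, Sperber,
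and Igusa}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3745--3756.

\bibitem{CMN} R. Cluckers, M. Musta\c t\u a and K. H. Nguyen, \emph{Igusa's
conjecture for exponential sums: optimal estimates for non-rational
singularities}, arXiv:1810.11340.

\bibitem{DS} J. Denef and S. Sperber, \emph{Exponential sums mod $p^n$ and
Newton polyhedra}, Bull. Belg. Math. Soc. Simon Stevin, suppl. (2001), 55--63.

\bibitem{FW} R. Fraser and J. Wright, \emph{On the local sum conjecture in two
dimensions}, arXiv:1910.02862.

\bibitem{I} J. Igusa, \emph{Lectures on forms of higher degree}, Tata Institute
Lectures on Mathematics and Physics \textbf{59}, Springer, 1978.

\bibitem{L} B. Lichtin, \emph{On a conjecture of Igusa}, Mathematika
\textbf{59} (2013).

\bibitem{M} L. J. Mordell, \emph{On a sum analogous to a Gauss's sum}, Quart.
J. Math. \textbf{3} (1932), 161--167.

\bibitem{NY} K. H. Nguyen and T. Yasuda, \emph{On Igusa's conjectures for
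weighted homogeneous polynomials with isolated singularities},
arXiv:2610.12222.

\bibitem{V} W. Veys, \emph{On the log canonical threshold and numerical data of
a resolution in dimension 2}, arXiv:1810.11062.

\bibitem{W} J. Wright, \emph{Exponential sums and polynomial congruences in two
variables: the quasi-homogeneous case}, arXiv:1202.2686. Our comments refer to
the version of February 2012.

\end{thebibliography}

\end{document}
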